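\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle \langle #1 |}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the mean-field limit for the Nelson model with ultraviolet cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Leopold and Pickl \cite{LP} derived the Schr\"odinger--Klein--Gordon equations from the Nelson model with ultraviolet cutoff, with rates of convergence in trace norm and in Sobolev trace norm. We give a short, self-contained proof of their theorem. Instead of counting the particles that leave the condensate, we compare the many-body evolution of a one-particle observable with its evolution in the classical field. This one comparison controls the source of the field, the reduced density matrix of the particles, and their kinetic energy. The argument needs less regularity than the original one and improves the dependence on large cutoffs.
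\end{abstract}

\noindent
\textbf{MSC class:} 35Q40, 81Q05, 82C10

\section{Introduction}

When many bosons occupy one state and each of them is weakly coupled to a quantized field, the field sees an almost deterministic source and should behave classically. Each boson should in turn move as if it were alone in that classical field. For $N$ particles and a coupling constant $N^{-1/2}$, one therefore expects that a state close to
\begin{equation}\label{eq:product}
\varphi_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega ,
\end{equation}
the product of a condensate and a coherent state, keeps this form at the level of reduced density matrices. The pair $(\varphi_t,\alpha_t)$ should solve a nonlinear system that does not depend on $N$.

For the Nelson model with cutoff, Leopold and Pickl \cite[Theorem 3.3]{LP} proved this for a large class of initial states. They differentiate three functionals: the fraction of particles outside the condensate, the number of field fluctuations, and the kinetic energy outside the condensate. They split the derivatives with the projector onto $\varphi_t$, estimate the pieces by means of auxiliary fields, and close two Gr\"onwall arguments. The differentiations rest on a domain invariance result from \cite[Appendix 2.11]{thesis}.

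The proof given here uses one Duhamel formula for the field and one for a bounded observable $A$ of a single particle. Because $A$ is arbitrary, every estimate on the evolution of the particles is a special case of the second formula. The condensate enters only through a law of large numbers at time zero, and the Sobolev bound needs no Gr\"onwall argument of its own. Both formulas are linear in the wave function. They extend to rough states by continuity, which replaces the separate analysis of domains.

\section{Setting of the problem}

Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, and let $\cH=L^2(\R^{3N})\otimes\cF$. The annihilation operators act on the $n$-boson components of a vector by $(a(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$. We put $a(f)=\int \overline{f(k)}a(k)\,dk$ and denote its adjoint by $a^*(f)$. The number operator $\cN$ satisfies
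\[
\norm{\cN^{1/2}\psi}^2=\int\norm{a(k)\psi}^2\,dk ,
\]
and $\cD(\cN^{1/2})$ consists of the vectors for which the integral is finite. For $f\in L^2(\R^3)$, the Weyl operator $W(f)=\exp(a^*(f)-a(f))$ is unitary, preserves $\cD(\cN^{1/2})$ and obeys
\begin{equation}\label{eq:weyl}
W(f)^*a(k)W(f)=a(k)+f(k).
\end{equation}

Fix a mass $m_b\ge0$ and a cutoff $\Lambda>0$, and set
\[
\omega(k)=\sqrt{|k|^2+m_b^2},\qquad
g(k)=\frac{\mathbf 1_{|k|\le\Lambda}}{(2\pi)^{3/2}\sqrt{2\omega(k)}},\qquad
\lambda=\norm{g}_{L^2}\le\frac{\Lambda}{\sqrt8\,\pi}\le\frac\Lambda8 .
\]
With $H_f=\int\omega(k)a^*(k)a(k)\,dk$, the Nelson Hamiltonian is
\[
H_N=\sum_{j=1}^N\Big(-\Delta_j+\frac{\widehat\Phi(x_j)}{\sqrt N}\Big)+H_f,\qquad
\widehat\Phi(x)=\int g(k)\big(e^{ikx}a(k)+e^{-ikx}a^*(k)\big)\,dk .
\]
We recall the standard relations
\begin{equation}\label{eq:Hf}
\norm{a(f)\psi}\le\norm{\omega^{-1/2}f}\,\norm{H_f^{1/2}\psi},\qquad
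\norm{a^*(f)\psi}^2=\norm{a(f)\psi}^2+\norm f^2\norm\psi^2 .
\end{equation}
By these and the Kato--Rellich theorem, $H_N$ is self-adjoint on the domain $\cD$ of $-\sum_j\Delta_j+H_f$, and the two graph norms are equivalent \cite{nelson}. The state at time $t$ is $\Psi_{N,t}=e^{-itH_N}\Psi_{N,0}$.

The Schr\"odinger--Klein--Gordon equations are
\begin{equation}\label{eq:SKG}
\begin{cases}
i\partial_t\varphi_t=(-\Delta+V_t)\varphi_t,\\[2pt]
i\partial_t\alpha_t(k)=\omega(k)\alpha_t(k)+g(k)\scp{\varphi_t}{e^{-ikx}\varphi_t},\\[2pt]
V_t(x)=\int g(k)\big(e^{ikx}\alpha_t(k)+e^{-ikx}\overline{\alpha_t(k)}\big)\,dk .
\end{cases}
\end{equation}
In \cite{LP}, $g$ and $V_t$ are written $\tilde\eta$ and $(\kappa*\Phi)(\cdot,t)$. By a solution we mean a continuous map from $[0,\infty)$ to $L^2(\R^3)\oplus L^2(\R^3)$ that satisfies \eqref{eq:SKG} in Duhamel form.

\section{Main result}

The reduced density matrix of the particles is $\gamma^{(1,0)}_{N,t}=\Tr_{2,\dots,N}\Tr_\cF\proj{\Psi_{N,t}}$. That of the field has the kernel
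\[
\gamma^{(0,1)}_{N,t}(k,k')=N^{-1}\scp{a(k')\Psi_{N,t}}{a(k)\Psi_{N,t}} .
\]
As in \cite{LP}, we measure the distance of the initial state from \eqref{eq:product} by
\begin{align*}
a_N&=\Tr\big|\gamma^{(1,0)}_{N,0}-\proj{\varphi_0}\big|,\\
b_N&=N^{-1}\norm{\cN^{1/2}W(\sqrt N\alpha_0)^*\Psi_{N,0}}^2,\\
c_N&=\norm{\nabla_1(1-\proj{\varphi_0}_1)\Psi_{N,0}}^2 .
\end{align*}

\begin{theorem}\label{thm}
Let $(\varphi_t,\alpha_t)$ be a solution of \eqref{eq:SKG} with $\norm{\varphi_0}=1$. Let $\Psi_{N,0}\in\cD(\cN^{1/2})$ be normalized and symmetric in $x_1,\dots,x_N$, and suppose that
$\varepsilon_N:=\sqrt{a_N+b_N+N^{-1}}\le1$. Then, for all $t\ge0$,
\begin{align}
\Tr\big|\gamma^{(1,0)}_{N,t}-\proj{\varphi_t}\big|&\le\varepsilon_N\,e^{2\Lambda t},\label{eq:main1}\\
\Tr\big|\gamma^{(0,1)}_{N,t}-\proj{\alpha_t}\big|&\le7\,\varepsilon_N\,(1+\norm{\alpha_t})\,e^{\Lambda t}.\label{eq:main2}
\end{align}
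If in addition $\varphi_0\in H^1(\R^3)$ and $\tilde\varepsilon_N:=\sqrt{a_N+b_N+c_N+N^{-1}}\le1$, then $\varphi_t\in H^1(\R^3)$ and
\begin{multline}\label{eq:main3}
\Tr\Big|\sqrt{1-\Delta}\,\big(\gamma^{(1,0)}_{N,t}-\proj{\varphi_t}\big)\sqrt{1-\Delta}\Big|\\
\le4\,\tilde\varepsilon_N\norm{\varphi_t}_{H^1}^3\exp\Big(\Lambda(1+\Lambda)\int_0^t(3+\norm{\alpha_s})\,ds\Big).
\end{multline}
For the product state \eqref{eq:product}, these bounds hold for every $N$ with $\varepsilon_N=\tilde\varepsilon_N=N^{-1/2}$.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.3]{LP} the three right-hand sides are
\[
\varepsilon_Ne^{C\Lambda^2t},\qquad
C\varepsilon_N(1+\norm{\alpha_t})e^{C\Lambda^2t},\qquad
\tilde\varepsilon_NC(t)e^{\Lambda^4\int_0^tC(s)ds}.
\]
For $\Lambda\ge1$, Theorem \ref{thm} gives these bounds with $C=7$ and $C(s)=6\norm{\varphi_s}_{H^1}^3+2\norm{\alpha_s}$. The condition $\Lambda\ge1$ is tacit in \cite{LP}, where terms of order one are absorbed into $C\Lambda^2$. It cannot simply be dropped: Appendix \ref{app} shows that the first of these bounds, with a universal $C$, is false as $\Lambda\to0$.
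\end{remark}

\begin{remark}
Our hypotheses are weaker than those of \cite{LP}. There one assumes $\varphi_t\in H^2$, $|k|\alpha_t\in L^2$ and $\Psi_{N,0}\in\cD(\cN)\cap\cD(\cN H_N)$. For the Sobolev bound one also assumes $\varphi_t\in H^4$, $|k|^2\alpha_t\in L^2$ and $\Psi_{N,0}\in\cD(H_N^2)$. Moreover, $a_N,b_N,c_N\to0$ there, and $N$ is taken large depending on $t$. Our conditions $\varepsilon_N,\tilde\varepsilon_N\le1$ then hold for all large $N$, independently of $t$. If $\varepsilon_N$ or $\tilde\varepsilon_N$ exceeds one, the proof gives the same bounds with that number replaced by its square.
\end{remark}

\section{Comparison with the literature}

Falconi \cite{falconi} derived \eqref{eq:SKG} in the present scaling by the coherent state method, with the rate $N^{-1}$ for special initial states. Ammari and Falconi \cite{AF} treated general states by Wigner measures, without a rate. Leopold and Pickl \cite{LP} combined coherent states \cite{RS} with the counting method \cite{pickl}. Their approach was also applied to the Pauli--Fierz model \cite{LP2}, to fermions \cite{LPe} and to the Fr\"ohlich model \cite{LMS}. A norm approximation is proved in \cite{FLMP} under assumptions on higher moments of the number of excitations, and the renormalized Nelson model is treated in \cite{FLLM}. These later works address harder problems. For the statement considered here, the simplest earlier proof we know is that of \cite{LP}.

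Our argument follows the pattern of the coupling proof of classical propagation of chaos \cite{sznitman}. Its closest quantum relative is the method of empirical measures of Golse and Paul \cite{GP}, in particular the derivation of the Hartree equation for regular pair potentials in Golse's lectures \cite{golse}. The use of empirical averages of bounded observables transported by the mean-field flow, and of their commutators with $e^{ikx}$, is due to them. Erd\H os and Schlein \cite{ES} had earlier compared the many-body dynamics with one in which some particles are decoupled. These quantum works concern pair interactions. What we add is a version for a quantized field, and the observation that it also yields the Sobolev bound.

Several other ingredients are known. The quantities $w$ and $z$ below are essentially the square roots of the functionals $\beta^b$ and $\beta^a+\beta^c$ of \cite{LP}. The reduction of the Sobolev trace norm to $z$ goes back to \cite{MPP}. Formula \eqref{eq:pull} is the time-dependent form of the usual pull-through formula, and Lemma \ref{lem:initial} uses the projectors of \cite{pickl}. All of these ingredients are proved below.

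\section{Notations}

We write $H=H_N$, $\Psi_t=\Psi_{N,t}$ and
\[
W_t=W(\sqrt N\alpha_t),\qquad p^t=\proj{\varphi_t},\qquad q^t=1-p^t,\qquad S=\sqrt{1-\Delta}.
\]
Thus $\norm\varphi_{H^1}=\norm{S\varphi}$. If $A$ is an operator on $L^2(\R^3)$, then $A_j$ denotes its action on the variable $x_j$ in $\cH$. Scalar products are linear in the second argument.

The operators $\tilde V_t=e^{-it\Delta}V_te^{it\Delta}$ are bounded, self-adjoint and strongly continuous in $t$. For such a family the Dyson series gives a unitary, strongly differentiable solution of $i\partial_ty=\tilde V_ty$ with $y(0)=1$; see \cite[Theorem X.69]{reedsimon}. The propagator in the classical field is
\[
u(t,s)=e^{it\Delta}y(t)y(s)^*e^{-is\Delta}.
\]
Uniqueness for the linear Duhamel equation gives $\varphi_t=u(t,s)\varphi_s$. Differentiating the definition, we get
\begin{equation}\label{eq:u}
\partial_s\,u(t,s)_1\psi=i\,u(t,s)_1\big(-\Delta_1+V_s(x_1)\big)\psi\qquad(\psi\in\cD).
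\end{equation}

\section{The strategy}

The field deviates from its classical value because its source does, and the source deviates because the field does. We give a name to each of these two errors.

\begin{definition}
For a bounded operator $A$ on $L^2(\R^3)$ let
\[
\cE_t(A)=\frac1N\sum_{j=1}^NA_j-\scp{\varphi_t}{A\varphi_t}.
\]
The error of the source and the error of the field are
\[
\rho(t)=\sup_{|k|\le\Lambda}\norm{\cE_t(e^{-ikx})\Psi_t},\qquad
w(t)=N^{-1/2}\norm{(\cN+1)^{1/2}W_t^*\Psi_t}.
\]
We also set $I(t)=4\lambda\int_0^tw(s)\,ds$ and, for the Sobolev bound, $z(t)=\norm{S_1q^t_1\Psi_t}$.
\end{definition}

The function $\rho$ is continuous, being the supremum over a compact set of a jointly continuous function. By \eqref{eq:weyl},
\begin{equation}\label{eq:w}
w(t)^2=\frac1N+\int\norm{\xi_t(k)}^2\,dk,\qquad\text{where }\ \xi_t(k)=\big(N^{-1/2}a(k)-\alpha_t(k)\big)\Psi_t .
\end{equation}
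The proof has three steps.
\begin{enumerate}
\item The equation for the field gives $w(t)\le w(0)+\lambda\int_0^t\rho$ (Lemma \ref{lem:field}).
\item A one-particle observable of norm one can be transported back to time zero with $u$, at the cost $I(t)$ (Lemma \ref{lem:particle}).
\item At time zero the law of large numbers holds with error $3\varepsilon_N$ (Lemma \ref{lem:initial}). Hence $\rho(t)\le3\varepsilon_N+I(t)$, and Gr\"onwall's lemma applies to $\rho+2w$.
\end{enumerate}
To bound $z(t)$ we apply Lemma \ref{lem:particle} to a truncation of $Sq^t$.

\section{Relation to reduced density matrices}

\begin{lemma}\label{lem:rdm}
If $\Psi_t\in\cD(\cN^{1/2})$, then
\begin{equation}\label{eq:rdm1}
\Tr\big|\gamma^{(0,1)}_{N,t}-\proj{\alpha_t}\big|\le w(t)\big(w(t)+2\norm{\alpha_t}\big).
\end{equation}
If $\varphi_t\in H^1(\R^3)$ and $z(t)<\infty$, then
\begin{equation}\label{eq:rdm2}
\Tr\big|S(\gamma^{(1,0)}_{N,t}-p^t)S\big|\le z(t)\big(z(t)+3\norm{\varphi_t}^2_{H^1}\big).
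\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be a Hilbert space. For $X\in L^2(\R^3)\otimes\mathcal K$ put $\gamma_X=\Tr_{\mathcal K}\proj X$. If $A$ acts on the first factor and $\norm A\le1$, then $|\scp X{AX}-\scp Y{AY}|\le\norm{X-Y}(\norm X+\norm Y)$. By duality,
\[
\Tr|\gamma_X-\gamma_Y|\le\norm{X-Y}\big(\norm{X-Y}+2\norm Y\big).
\]
The choice $X(k)=N^{-1/2}a(k)\Psi_t$, $Y(k)=\alpha_t(k)\Psi_t$ gives \eqref{eq:rdm1}. For \eqref{eq:rdm2} take $X=S_1\Psi_t$ and $Y=S_1p_1^t\Psi_t$. Then $\norm{X-Y}=z(t)$, $\norm Y\le\norm{\varphi_t}_{H^1}$ and
\[
\gamma_X=S\gamma^{(1,0)}_{N,t}S,\qquad\gamma_Y=\big(1-\norm{q_1^t\Psi_t}^2\big)Sp^tS .
\]
It remains to use $\norm{q_1^t\Psi_t}^2\le\norm{q_1^t\Psi_t}\le z(t)$ and $\Tr Sp^tS=\norm{\varphi_t}_{H^1}^2\ge1$.
\end{proof}

\section{Estimates on the time evolution}

\subsection{Preliminary estimates}

The difference between the quantized and the classical field at the first particle is
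\[
D_t=N^{-1/2}\widehat\Phi(x_1)-V_t(x_1)=N^{-1/2}W_t\widehat\Phi(x_1)W_t^* .
\]
For bounded operators $A$ on $L^2(\R^3)$ we use the seminorm
\[
L(A)=\sup_{|k|\le\Lambda}\norm{[e^{ikx},A]}.
\]
It satisfies $L(A^*)=L(A)\le2\norm A$.

\begin{lemma}\label{lem:comm}
We have $\norm{[V_t,A]}\le2\lambda L(A)\norm{\alpha_t}$. If $\Psi_t\in\cD(\cN^{1/2})$, then
\[
\norm{[D_t,A_1]\Psi_t}\le2\lambda L(A)\,w(t).
\]
\end{lemma}

\begin{proof}
The first bound follows from the formula for $V_t$ and the Cauchy--Schwarz inequality. In the same way, the operator $T_A=\int g(k)[e^{ikx},A]_1a(k)\,dk$ satisfies $\norm{T_A\psi}\le\lambda L(A)\norm{\cN^{1/2}\psi}$. It maps the $(n+1)$-boson sector into the $n$-boson sector, with norm at most $\lambda L(A)\sqrt{n+1}$. Hence $\norm{T_A^*\psi}\le\lambda L(A)\norm{(\cN+1)^{1/2}\psi}$. Since $W_t$ commutes with $A_1$, we have
\[
[D_t,A_1]=N^{-1/2}W_t\big(T_A-(T_{A^*})^*\big)W_t^*,
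\]
and the second bound follows.
\end{proof}

\subsection{Two Duhamel formulas}

In the next two proofs $t$ is fixed, and for $\chi,\psi\in\cD$ we write
\[
\chi_s=e^{i(t-s)H}\chi,\qquad\psi_s=e^{-isH}\psi .
\]
These curves are continuously differentiable in $\cH$ and continuous in the graph norm of $\cD$.

\begin{lemma}\label{lem:field}
For all $t\ge0$ we have $\Psi_t\in\cD(\cN^{1/2})$. The function $w$ is continuous and
\begin{equation}\label{eq:field}
w(t)\le w(0)+\lambda\int_0^t\rho(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $J(k)=N^{-1/2}g(k)\sum_je^{-ikx_j}$. We first integrate the commutation relation $[a(k),H]=\omega(k)a(k)+J(k)$ to obtain
\begin{equation}\label{eq:pull}
a(k)\Psi_t=e^{-it(H+\omega(k))}a(k)\Psi_0-i\int_0^te^{-i(t-s)(H+\omega(k))}J(k)\Psi_s\,ds .
\end{equation}
Call the right-hand side $R_t(k)$. It is a continuous function of $t$ with values in $L^2(\R^3;\cH)$.

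Take $f\in C_c^\infty(\R^3\setminus\{0\})$ and put $f_s=e^{i(t-s)\omega}f$. By \eqref{eq:Hf}, $a(f_s)$ and $a^*(f_s)$ are continuously differentiable in $s$ as bounded maps from $\cD$ to $\cH$. The commutation relation, smeared with $\overline{f_s}$, holds as an identity of forms on $\cD$, because it holds on the core of vectors in $\cD$ with finitely many bosons. The product rule gives
\[
\frac d{ds}\scp{a^*(f_s)\chi_s}{\psi_s}=-i\int\overline{f_s(k)}\,\scp{\chi_s}{J(k)\psi_s}\,dk .
\]
After integration over $[0,t]$, both sides are continuous in $\psi\in\cH$. We may therefore take $\psi=\Psi_0$, and we find $\scp{a^*(f)\chi}{\Psi_t}=\int\overline{f(k)}\scp\chi{R_t(k)}\,dk$. Choosing $\chi$ in the $n$-boson sector shows that $(a(k)\Psi_t)^{(n)}=R_t(k)^{(n)}$ for almost every $k$. This proves \eqref{eq:pull}. It also proves that $\Psi_t\in\cD(\cN^{1/2})$ and, by \eqref{eq:w}, that $w$ is continuous.

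Now multiply the Duhamel formula for $\alpha_t(k)$ by the vector $\Psi_t=e^{-i(t-s)H}\Psi_s$, and subtract it from $N^{-1/2}$ times \eqref{eq:pull}. The result is
\[
\xi_t(k)=e^{-it(H+\omega(k))}\xi_0(k)-ig(k)\int_0^te^{-i(t-s)(H+\omega(k))}\cE_s(e^{-ikx})\Psi_s\,ds .
\]
Thus $\norm{\xi_t}\le\norm{\xi_0}+\lambda\int_0^t\rho$ in $L^2(\R^3;\cH)$. This implies \eqref{eq:field}, since $r\mapsto\sqrt{N^{-1}+r^2}$ is increasing and $1$-Lipschitz on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:particle}
Let $A$ be a bounded operator on $L^2(\R^3)$, let $t\ge0$, and put $A(s)=u(s,t)Au(t,s)$. Then
\begin{equation}\label{eq:particle}
\norm{A_1\Psi_t-e^{-itH}A(0)_1\Psi_0}\le2\lambda\int_0^tL(A(s))\,w(s)\,ds\le\norm A\,I(t).
\end{equation}
\end{lemma}

\begin{proof}
Write $H=-\Delta_1+V_s(x_1)+D_s+H'$, where
\[
H'=\sum_{j\ge2}\big(-\Delta_j+N^{-1/2}\widehat\Phi(x_j)\big)+H_f .
\]
By \eqref{eq:u}, the derivative of $u(t,s)_1\psi_s$ in $s$ is $-iu(t,s)_1(D_s+H')\psi_s$, and the same holds for $\chi_s$. The operator $H'$ does not act on $x_1$, so it commutes with $A(s)_1$. Hence
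\[
\frac d{ds}\scp{\chi_s}{A(s)_1\psi_s}
=\frac d{ds}\scp{u(t,s)_1\chi_s}{A_1u(t,s)_1\psi_s}
=i\scp{[A(s)_1^*,D_s]\chi_s}{\psi_s}.
\]
The vector $[A(s)_1^*,D_s]\chi_s$ is continuous in $s$, by \eqref{eq:Hf} and because $A(s)_1^*$ commutes with $H_f$. So the integrated identity again extends to $\psi=\Psi_0$. As $\Psi_s\in\cD(\cN^{1/2})$, we can then move the commutator to the right:
\[
\scp\chi{A_1\Psi_t-e^{-itH}A(0)_1\Psi_0}=i\int_0^t\scp{\chi_s}{[D_s,A(s)_1]\Psi_s}\,ds .
\]
Apply Lemma \ref{lem:comm} and take the supremum over unit vectors $\chi\in\cD$. The second inequality in \eqref{eq:particle} follows from $L(A(s))\le2\norm A$.
\end{proof}

\begin{corollary}\label{cor}
For all $t\ge0$,
\begin{align}
\rho(t)&\le\sup_{\norm B\le1}\norm{\cE_0(B)\Psi_0}+I(t),\label{eq:rho}\\
\Tr\big|\gamma^{(1,0)}_{N,t}-p^t\big|&\le a_N+I(t).\label{eq:trace}
\end{align}
\end{corollary}

\begin{proof}
Let $\norm A\le1$. The bound \eqref{eq:particle} holds for every particle, and $\scp{\varphi_t}{A\varphi_t}=\scp{\varphi_0}{A(0)\varphi_0}$. Averaging over the particles gives
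\[
\norm{\cE_t(A)\Psi_t-e^{-itH}\cE_0(A(0))\Psi_0}\le I(t).
\]
The choice $A=e^{-ikx}$ proves \eqref{eq:rho}. The scalar product with $\Psi_t$ of the vector on the left equals
$\Tr A(\gamma^{(1,0)}_{N,t}-p^t)-\Tr A(0)(\gamma^{(1,0)}_{N,0}-p^0)$.
The supremum over $A$ proves \eqref{eq:trace}.
\end{proof}

\subsection{Control of the kinetic energy}

The middle term of \eqref{eq:particle} involves only commutators with $e^{ikx}$. These remain bounded when $A$ contains one derivative.

\begin{lemma}\label{lem:kinetic}
Let $\varphi_0\in H^1(\R^3)$ and $z(0)<\infty$. Fix $t\ge0$ and put $K=2\lambda\Lambda\int_0^t\norm{\alpha_s}\,ds$. Then $\varphi_t\in H^1(\R^3)$ and
\[
z(t)\le(1+K)\,z(0)+\big(\tfrac12\Lambda+K+\norm{\varphi_t}_{H^1}\big)I(t).
\]
\end{lemma}

\begin{proof}
For $R\ge1$ let $S_R=\min(S,R)$. This is a bounded, $1$-Lipschitz function of the momentum. Since $e^{ikx}$ shifts the momentum by $k$, we have $L(S_R)\le\Lambda$. Moreover, $S_R$ commutes with $e^{ir\Delta}$, so differentiating $y(r)^*S_Ry(r)$ gives
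\[
u(s,t)S_Ru(t,s)=S_R+E_s,\qquad E_s=i\int_s^tu(s,r)[V_r,S_R]u(r,s)\,dr .
\]
By Lemma \ref{lem:comm}, $\norm{E_s}\le K$ for $0\le s\le t$. In particular $\norm{S_R\varphi_t}\le\norm{\varphi_0}_{H^1}+K$ for all $R$, so $\varphi_t\in H^1(\R^3)$.

We apply Lemma \ref{lem:particle} to $A=S_Rq^t$. For this choice,
\[
A(s)=(S_R+E_s)q^s=S_R+E_s-u(s,t)S_Rp^tu(t,s).
\]
The first expression gives $\norm{A(0)_1\Psi_0}\le(1+K)z(0)$. The second gives $L(A(s))\le\Lambda+2K+2\norm{\varphi_t}_{H^1}$. Insert these bounds in \eqref{eq:particle} and let $R\to\infty$, using monotone convergence.
\end{proof}

\section{Initial states}

\begin{lemma}\label{lem:initial}
We have $w(0)\le\varepsilon_N$, $z(0)\le\tilde\varepsilon_N$ and
\[
\norm{\cE_0(B)\Psi_0}\le3\varepsilon_N\qquad\text{whenever }\norm B\le1 .
\]
The product state \eqref{eq:product} lies in $\cD(\cN^{1/2})$ and has $a_N=b_N=c_N=0$.
\end{lemma}

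\begin{proof}
Write $p=p^0$ and $q=q^0$. Then $\norm{q_1\Psi_0}^2=\Tr q(\gamma^{(1,0)}_{N,0}-p)\le a_N$, so $z(0)^2\le a_N+c_N$. By definition, $w(0)^2=b_N+N^{-1}$.

Let $\mu=\scp{\varphi_0}{B\varphi_0}$ and $G=qBp$, so that $B-\mu=(B-\mu)q+G$. The first summand contributes at most $2\sqrt{a_N}$ to $\norm{\cE_0(B)\Psi_0}$. For $j\ne l$, the identity $G=qG$ gives
\[
|\scp{G_j\Psi_0}{G_l\Psi_0}|=|\scp{G_jq_l\Psi_0}{G_lq_j\Psi_0}|\le a_N .
\]
Expanding the square, we get $\norm{N^{-1}\sum_jG_j\Psi_0}^2\le N^{-1}+a_N$. The two contributions add up to at most $3\varepsilon_N$.

For the product state, $q_1\Psi_0=0$ and $W_0^*\Psi_0=\varphi_0^{\otimes N}\otimes\Omega$. This proves the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Add \eqref{eq:rho} to twice \eqref{eq:field} and use Lemma \ref{lem:initial}:
\[
\rho(t)+2w(t)\le5\varepsilon_N+2\lambda\int_0^t\big(\rho(s)+2w(s)\big)\,ds .
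\]
Gr\"onwall's lemma gives
\begin{equation}\label{eq:gronwall}
w(t)\le\tfrac52\,\varepsilon_Ne^{2\lambda t},\qquad I(t)\le5\varepsilon_N\big(e^{2\lambda t}-1\big).
\end{equation}
It remains to insert these bounds. We use $\lambda\le\Lambda/8$ and Bernoulli's inequality $1+c(e^x-1)\le e^{cx}$ for $c\ge1$.

Since $a_N\le\varepsilon_N^2\le\varepsilon_N$, the right-hand side of \eqref{eq:trace} is at most $\varepsilon_Ne^{10\lambda t}$. This proves \eqref{eq:main1}. The right-hand side of \eqref{eq:rdm1} is at most $\varepsilon_N(\frac{25}4+5\norm{\alpha_t})e^{4\lambda t}$. This proves \eqref{eq:main2}.

For \eqref{eq:main3}, put $M=\norm{\varphi_t}_{H^1}\ge1$ and note that $\frac12\Lambda+K+M\le M(1+K)(1+\Lambda)$. Lemmas \ref{lem:kinetic} and \ref{lem:initial}, together with \eqref{eq:gronwall}, give
\[
z(t)\le\tilde\varepsilon_NM(1+K)\Big(1+5(1+\Lambda)\big(e^{2\lambda t}-1\big)\Big)
\le\tilde\varepsilon_NM\,e^{K+10(1+\Lambda)\lambda t}.
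\]
As $\tilde\varepsilon_N\le1$, the right-hand side of \eqref{eq:rdm2} is at most $4\tilde\varepsilon_NM^3e^{2K+20(1+\Lambda)\lambda t}$. This exponent is bounded by the one in \eqref{eq:main3}. The statement about product states follows from Lemma \ref{lem:initial}. \qed

\appendix
\section{Small cutoffs}\label{app}

This appendix is not used in the proof. We show that, for $m_b=0$, the factor $e^{2\Lambda t}$ in \eqref{eq:main1} cannot be replaced by $e^{C\Lambda^2t}$ with a universal $C$ for all $0<\Lambda<1$.

The substitution $\varphi_t(x)=\Lambda^{3/2}\phi_{\Lambda t}(\Lambda x)$, $\alpha_t(k)=\Lambda^{-3/2}\sigma_{\Lambda t}(k/\Lambda)$ preserves $L^2$ norms. It turns \eqref{eq:SKG} into the same system with cutoff $1$, whose form factor we call $g_1$, and with $-\Lambda\Delta$ in place of $-\Delta$. The nonlinearity is Lipschitz on bounded subsets of $L^2\oplus L^2$, and we have $\norm{\phi_\tau}=1$ and $\norm{\sigma_\tau}\le\norm{\sigma_0}+\tau\norm{g_1}$. So the solutions are global. Since $e^{i\Lambda\tau\Delta}\to1$ strongly, Gr\"onwall's lemma shows that they converge, as $\Lambda\to0$ with fixed data and fixed $\tau$, to the solutions of the system without Laplacian.

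In that system $|\phi_\tau|=|\phi_0|$. For $T>0$ let $h(k)=g_1(k)\int_0^Te^{-i\tau|k|}\,d\tau$. The solutions $(\phi,\sigma)$ and $(\phi',\sigma')$ with data $(\phi_0,0)$ and $(\phi_0,\delta\bar h/\norm h)$ have the same source, and therefore
\[
\phi_T'=e^{-i\delta\theta}\phi_T,\qquad\theta(x)=\frac2{\norm h}\int\cos(kx)\,|h(k)|^2\,dk .
\]
We have $\norm h^2=\pi^{-2}\int_0^1r^{-1}\sin^2(Tr/2)\,dr\to\infty$ as $T\to\infty$. Fix $T$ with $\theta(0)=2\norm h>2$. The function $\theta$ is continuous and vanishes at infinity. Choose a normalized $\phi_0\in C_c^\infty(\R^3)$ with half of its mass near the origin and half far away, so that $\theta$ has variance greater than one with respect to $|\phi_0|^2dx$. Then, for all small $\delta>0$,
\[
\Tr\big|\proj{\phi_T'}-\proj{\phi_T}\big|=2\Big(1-\Big|\int e^{-i\delta\theta}|\phi_0|^2\,dx\Big|^2\Big)^{1/2}\ge2\delta .
\]

Now take $\delta=N^{-1/4}$ and $t=T/\Lambda$. Let $\Psi_{N,0}$ be the product state built from the primed data, in the original variables. By \eqref{eq:main1}, $\gamma^{(1,0)}_{N,t}$ is within $\delta^2e^{2T}$ of the projector given by the primed solution. Relative to the unprimed solution we have $a_N=0$ and $b_N=\delta^2$. A bound with the factor $e^{C\Lambda^2t}=e^{C\Lambda T}$ would therefore give, as $\Lambda\to0$,
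\[
2\delta\le\delta^2e^{2T}+\sqrt{\delta^2+\delta^4}.
\]
This is false for large $N$. The example respects the smallness convention of \cite{LP}: by \eqref{eq:main1} and \eqref{eq:gronwall}, the errors of the particles and of the field at time $t$ tend to zero as $N\to\infty$, uniformly in $\Lambda$.

\begin{thebibliography}{99}

\bibitem{AF} Z.~Ammari and M.~Falconi, Wigner measures approach to the classical limit of the Nelson model: convergence of dynamics and ground state energy, \emph{J. Stat. Phys.} 157 (2014), 330--362.

\bibitem{ES} L.~Erd\H os and B.~Schlein, Quantum dynamics with mean field interactions: a new approach, \emph{J. Stat. Phys.} 134 (2009), 859--870. arXiv:0804.3774.

\bibitem{falconi} M.~Falconi, Classical limit of the Nelson model with cutoff, \emph{J. Math. Phys.} 54 (2013), 012303. arXiv:1205.4367.

\bibitem{FLLM} M.~Falconi, J.~Lampart, N.~Leopold and D.~Mitrouskas, Renormalized Bogoliubov theory for the Nelson model. arXiv:2305.06722.

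\bibitem{FLMP} M.~Falconi, N.~Leopold, D.~Mitrouskas and S.~Petrat, Bogoliubov dynamics and higher-order corrections for the regularized Nelson model. arXiv:2110.00458.

\bibitem{golse} F.~Golse, Mean-field limits in statistical dynamics. arXiv:2201.02005.

\bibitem{GP} F.~Golse and T.~Paul, Empirical measures and quantum mechanics: applications to the mean-field limit, \emph{Commun. Math. Phys.} 369 (2019), 1021--1053. arXiv:1711.08350.

\bibitem{thesis} N.~Leopold, \emph{Effective Evolution Equations from Quantum Mechanics}, Ph.D. thesis, LMU M\"unchen, 2018.

\bibitem{LMS} N.~Leopold, D.~Mitrouskas and R.~Seiringer, Derivation of the Landau--Pekar equations in a many-body mean-field limit, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 383--417. arXiv:2001.03993.

\bibitem{LPe} N.~Leopold and S.~Petrat, Mean-field dynamics for the Nelson model with fermions, \emph{Ann. Henri Poincar\'e} 20 (2019), 3471--3508. arXiv:1807.06781.

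\bibitem{LP} N.~Leopold and P.~Pickl, Mean-field limits of particles in interaction with quantized radiation fields, in \emph{Macroscopic Limits of Quantum Systems}, Springer, 2018. Numbering refers to arXiv:1806.10843.

\bibitem{LP2} N.~Leopold and P.~Pickl, Derivation of the Maxwell--Schr\"odinger equations from the Pauli--Fierz Hamiltonian, \emph{SIAM J. Math. Anal.} 52 (2020), 4900--4936.

\bibitem{MPP} D.~Mitrouskas, S.~Petrat and P.~Pickl, Bogoliubov corrections and trace norm convergence for the Hartree dynamics, \emph{Rev. Math. Phys.} 31 (2019), 1950024.

\bibitem{nelson} E.~Nelson, Interaction of nonrelativistic particles with a quantized scalar field, \emph{J. Math. Phys.} 5 (1964), 1190--1197.

\bibitem{pickl} P.~Pickl, A simple derivation of mean field limits for quantum systems, \emph{Lett. Math. Phys.} 97 (2011), 151--164.

\bibitem{reedsimon} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

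\bibitem{RS} I.~Rodnianski and B.~Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, \emph{Commun. Math. Phys.} 291 (2009), 31--61.

\bibitem{sznitman} A.-S.~Sznitman, Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
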